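\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mx}{\mathfrak{m}}
\newcommand{\Osh}{\mathcal{O}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{\bf Singularities of the main component \\
of the Hilbert scheme of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

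\begin{abstract}
\noindent
The main component of the Hilbert scheme of the diagonal in $(\PP^{d-1})^n$
compactifies ${\rm PGL}(d)^n/{\rm PGL}(d)$. Cartwright and Sturmfels showed
that it can be singular. We determine the singularities of these spaces up to
smooth factors. Over a prime field they are exactly the reduced equidimensional
ones, and over $\Z$ one only has to add flatness. Each of them occurs for all
but finitely many pairs with $d\geq 3$ and $n\geq 4$. Thus four factors
suffice, and so do projective planes. Neither bound can be lowered. The same
singularities occur on Lafforgue's compactification.
\end{abstract}

\section{Introduction}

Let $\kk$ be $\Z$ or a prime field, and let $X=(x_{aj})$ be a
$d\times n$-matrix of variables. We grade $\kk[X]$ by $\deg x_{aj}=e_j\in\Z^n$.
The ideal $I_2(X)$ of $2\times2$-minors defines the diagonal in
$(\PP^{d-1})^n$, and its quotient ring has the Hilbert function
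\begin{equation}\label{eq:HF}
u\ \mapsto\ \binom{|u|+d-1}{d-1},\qquad\text{where } |u|=u_1+\cdots+u_n .
\end{equation}
The ideals with this Hilbert function form a multigraded Hilbert scheme
$H_{d,n}$ in the sense of \cite{HS}. Put $G={\rm PGL}(d)$. The closure of the
$G^n$-orbit of $I_2(X)$, with its reduced structure, is the {\em main component}
\[
X_{d,n}\ =\ \overline{G^n/G}\ \subset\ H_{d,n}.
\]
Its function field has transcendence degree $(n-1)(d^2-1)$, and its points are
the flat limits of translates of the diagonal.

These spaces were introduced by Cartwright and Sturmfels \cite{CS}, who proved
that the ideals they parametrize are radical and Cohen-Macaulay. Their main
theorem \cite[Theorem 4.1]{CS} says that $X_{2,n}=H_{2,n}$ and that this
compactification is singular for $n\geq4$. They also found by computer that
$X_{3,3}$ is singular. With two factors there are no singularities, a fact that
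Ramkumar and Sammartano \cite{RS} extended to other Hilbert functions. A
related compactification of $G^n/G$, due to Lafforgue \cite{Laf1} and Faltings
\cite{Fal}, is toroidal for $d=2$ and for $n\leq3$, but not in general
\cite{Laf2}; see \cite{Lau} for a survey. Mn\"ev's universality theorem shows
that the boundary strata of spaces of this kind can be arbitrarily singular;
see \cite{Laf2} and the work of Keel and Tevelev \cite{KT}. That does not
identify the singularities of the ambient space, which is defined only as a
closure.

In this paper we identify them. A singularity occurs on some $X_{d,n}$, up to
smooth factors, if and only if it is reduced, equidimensional and flat over
$\kk$. It then occurs for all but finitely many $(d,n)$ with $d\geq3$ and
$n\geq4$, and this range is optimal. Section~2 states the result as
Theorem~\ref{thm:main}, and realizes each such singularity on a deformation to
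the normal cone of a matroid stratum.

Section~3 describes the local rings of $X_{d,n}$ in terms of $n$ lattices in a
vector space of dimension $d$. This answers, for the main component, a question
in \cite[Remark 3.8]{CS}. In Section~4 we use one lattice for each element of
the matroid, and obtain the theorem for fixed $d\geq3$ and large $n$.

Section~5 is the heart of the paper. There the whole matroid is encoded in four
lattices, by means of a second syzygy module over
$R[z_1,\ldots,z_4]/\langle z_1z_2z_3z_4-t\rangle$. This gives the theorem for
$n=4$ and large $d$.

In Section~6 we show that universality fails for $d\leq2$ and for $n\leq3$. We
then transfer our result to Lafforgue's space, and we exhibit degenerations of
the diagonal that can be reached only in mixed characteristic.

\section{Which singularities occur}

A {\em singularity} is a pair $(W,w)$, where $W$ is a scheme of finite type over
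$\kk$ and $w\in W$ is a point, not necessarily closed. As in Vakil's
formulation of Murphy's law \cite{Vak}, two singularities have the same
{\em type} if they are joined by a chain of smooth morphisms of pointed
schemes. The type depends only on the local ring $\Osh_{W,w}$. A singularity
{\em occurs} on a scheme if some point of that scheme has its type. We call
$(W,w)$ {\em admissible} if $\Osh_{W,w}$ is reduced and flat over $\kk$, and
all irreducible components through $w$ have the same dimension.

\begin{thm}\label{thm:main}
{\rm (a)} Every singularity that occurs on some $X_{d,n}$ is admissible.

\noindent{\rm (b)} Every admissible singularity occurs on $X_{d,n}$ for all but
finitely many pairs $(d,n)$ with $d\geq3$ and $n\geq4$.

\noindent{\rm (c)} There is an admissible singularity that occurs on no
$X_{d,n}$ with $d\leq2$, and one that occurs on no $X_{d,n}$ with $n\leq3$.
\end{thm}

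Part (a) holds because $X_{d,n}$ is integral and flat over $\kk$, and
admissibility ascends and descends along smooth morphisms. The proofs of (b)
and (c) are completed in Section~6.

We begin by finding convenient representatives of the admissible types. For a
closed subscheme $T$ with ideal $\mathcal I$ in a smooth $\kk$-scheme $P$, the
{\em deformation to the normal cone} is
\[
D(T,P)\ =\ \Spec\,\Osh_P[\,t,\ \mathcal I/t\,]\ \longrightarrow\ P\times\A^1 .
\]

\begin{lem}\label{lem:blowup}
Every admissible singularity $(W,w)$ occurs at a point with $t=0$ on
$D(T,\A^N)$, for some $N$ and some $T\subset\A^N$.
\end{lem}

\begin{proof}
After passing to $(W\times\A^1,(w,0))$ and shrinking, we may assume that $w$ is
not a generic point, and that $W\subset\A^N$ is flat over $\kk$ and defined by
a radical ideal $J\subset\kk[x]$ of pure codimension $c$. Prime fields are
perfect, so $W$ is smooth over $\kk$ at its generic points. By the Chinese
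remainder theorem, there is a column $f=(f_1,\ldots,f_c)$ of elements of $J$
that generate $J$ at all these points. Consider the ideal
$(\langle f\rangle:J)$, the ideal of $c\times c$-minors of the Jacobian matrix
$Df$, and the prime ideal of $w$. None lies in a minimal prime of $J$. Choose
$g$ in all three of them and outside these primes. Then $g(w)=0$, we have
$J=(\langle f\rangle:g^\infty)$, and $Df\cdot B=g\cdot{\rm Id}_c$ for some
polynomial $N\times c$-matrix $B$.

Let $v$ be a column of $c$ new variables and put $x'=x+g(x)B(x)v$. Taylor
expansion gives
\[
f(x')=f(x)+g(x)^2(v+Q),\qquad g(x')=g(x)(1+r),
\]
where $r\in\langle v\rangle$ and the entries of $Q$ lie in
$\langle v\rangle^2$. Set $u=(v+Q)/(1+r)^2$. The map $(x,v)\mapsto(x',u)$ is
\'etale along $v=0$, since its Jacobian matrix there is unipotent. It pulls
back $f-g^2u$ to $f$, and it pulls back $g$ to a unit multiple of $g$.
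Saturation commutes with flat pullback. Hence, near $(w,0)$, we obtain an
\'etale map from $W\times\A^c$ to
\[
Y\ =\ V(\langle f-g^2u\rangle:g^\infty)\ =\
\Spec\kk[x,f_1/g^2,\ldots,f_c/g^2].
\]
Now take $T=V(f,g^2)$. The open subset of $D(T,\A^N)$ on which $g^2/t$ is
invertible is $Y\times\mathbb G_m$, and there $t$ vanishes wherever $g$ does.
\end{proof}

The substitution in this proof is the one behind Tougeron's implicit function
theorem \cite{Tou}. Next we change the center $T$.

\begin{lem}\label{lem:center}
Let $T\subset P$ and $T'\subset P'$ be closed subschemes of smooth separated
$\kk$-schemes, and let $\rho\colon T'\to T$ be smooth and surjective. Every
point of $D(T,P)$ with $t=0$ has the type of a point of $D(T',P')$ with $t=0$.
\end{lem}

\begin{proof}
Suppose first that $\rho$ extends to a smooth map $P'\to P$. Then
$T'\subset P'\times_PT$ is a closed immersion of smooth $T$-schemes. So,
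locally on $P'$, there is an \'etale map $P'\to P\times\A^a\times\A^b$ under
which $T'$ is the preimage of $T\times0\times\A^b$. The construction $D$
commutes with \'etale base change. Dividing the coordinates of $\A^a$ by $t$
gives
\[
D(T\times0\times\A^b,\ P\times\A^a\times\A^b)\ \cong\ D(T,P)\times\A^{a+b}.
\]
Hence $D(T',P')\to D(T,P)$ is smooth along $t=0$, and it is surjective on the
fibers $t=0$. In general, embed $T'$ in $P\times P'$ by the graph of $\rho$,
and apply the special case to both projections.
\end{proof}

Consider a simple matroid of rank $3$ on $\{1,\ldots,m\}$. Its circuits of size
$3$ are its {\em collinear triples}. For $d\geq3$, let $\A^{dm}$ be the space of
tuples of vectors $a_1,\ldots,a_m\in\A^d$, and write $a_J$ for the matrix with
columns $a_j$, $j\in J$. Let $T_d\subset\A^{dm}$ be defined by the maximal
minors of $a_C$ for all circuits $C$ with $|C|\leq d$. Let $T_d^\circ$ be the
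open subscheme on which the bases of the matroid are linearly independent. We
write $D_d=D(T_d,\A^{dm})$.

\begin{prop}\label{prop:model}
For each admissible singularity there is a simple matroid of rank $3$ with the
following properties. Every pair $\{1,j\}$ lies in a collinear triple, and for
every $d\geq3$ the singularity occurs at a point $q\in D_d$ lying over
$T_d^\circ\times\{0\}$.
\end{prop}

\begin{proof}
Take $T$ from Lemma~\ref{lem:blowup}. It is the base change of an affine scheme
$T_\Z$ of finite type over $\Z$. We use Mn\"ev's theorem in the form proved by
Lafforgue \cite[\S1.8]{Laf2}; see also \cite{LV}. It provides a matroid of rank
$3$ whose scheme of realizations in $\PP^2$ is a ${\rm PGL}(3)$-torsor over an
open subscheme of some $T_\Z\times\A^e$ that surjects onto $T_\Z$. Deleting
repeated points makes the matroid simple. We thus have a smooth surjection
$T_3^\circ\to T$.

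If the line through $1$ and $j$ has no third point, we add a general point on
it. This replaces $T_3^\circ$ by an open subscheme of $T_3^\circ\times\A^2$
that surjects onto $T_3^\circ$. Finally, the open part of $T_d^\circ$ where the
first three rows have rank $3$ is $T_3^\circ\times\A^{3(d-3)}$.
Lemma~\ref{lem:center} completes the proof.
\end{proof}

\section{Lattices and their minors}

In this section $R$ is a Noetherian local domain over $\kk$, with maximal ideal
$\mx$, residue field $k$ and fraction field $F$. A {\em lattice} in an
$F$-vector space is the $R$-span of a basis. Let
$A_1,\ldots,A_n\in{\rm GL}_d(F)$, and let $L_j$ be the lattice spanned by the
columns $\ell_{1j},\ldots,\ell_{dj}$ of $A_j$. The kernel of
\[
F[X]\to\Sym(F^d)[s_1,\ldots,s_n],\qquad x_{aj}\mapsto\ell_{aj}s_j,
\]
is a translate of $I_2(X)$, so it defines a point $[A]\in X_{d,n}(F)$.

Put $\Sigma=\{\bi\in\N^n:|\bi|=d\}$. A $d\times d$-minor of
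$(A_1|\cdots|A_n)$ has {\em weight} $\bi$ if it uses $i_j$ columns of $A_j$ for
each $j$. The minors of weight $\bi$ are the coordinates of a tensor in
$\wedge^\bi=\bigotimes_j\wedge^{i_j}\A^d$. They span a nonzero $R$-module
$I_\bi\subset F$ that depends only on the lattices. Since $R$ is local, $I_\bi$
is principal if and only if one of the minors generates it.

\begin{thm}\label{thm:minors}
The point $[A]$ extends to an $R$-valued point of $X_{d,n}$ if and only if every
$I_\bi$ is principal. Consequently, $X_{d,n}$ is isomorphic to the closure of
$G^n/G$ in $\prod_{\bi\in\Sigma}\PP(\wedge^\bi)$.
\end{thm}

This closure is the variety from \cite{Laf1} that is called $X_{d,n}$ in
\cite[Remark 3.8]{CS}, so the two uses of the symbol agree. The tensors are the
multigraded Chow forms of the translated diagonal; compare \cite{OT}.

We shall often {\em choose a generic vector} in a free $R$-module with basis
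$b_1,\ldots,b_r$. This means that we take new variables $c_1,\ldots,c_r$, extend
scalars to $R(c)=R[c]_{\mx R[c]}$, and form $\sum c_ib_i$. The extension is
faithfully flat and preserves the singularity type. A polynomial in $c$ with a
unit coefficient is a unit in $R(c)$. Thus $r$ generic vectors form a basis.
Moreover, if $I_\bi$ is principal and the $A_j$ are generic bases of the $L_j$,
then every minor of weight $\bi$ generates $I_\bi$.

\begin{proof}[Proof of Theorem \ref{thm:minors}]
Suppose that $[A]$ extends, and let $Y\subset(\PP^{d-1}_R)^n$ be the resulting
family. Fix $\bi$, and let $j(1),\ldots,j(d)$ list each index $j$ exactly $i_j$
times. Over $R(c)$ consider the generic linear forms
$g_b=\sum_ac_{ba}x_{a,j(b)}$ for $1\leq b\leq d$. Let $\vartheta\neq0$ be the
determinant of the vectors $\sum_ac_{ba}\ell_{a,j(b)}$.

Generic sections of globally generated line bundles avoid associated points. So
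on the closed fiber of $Y$, each cut by some $g_b$ replaces the Hilbert
polynomial (\ref{eq:HF}) by its first difference. Hence any $d-1$ of the forms
cut out a scheme of length one, and all $d$ have no common zero. The subscheme
of $Y_{R(c)}$ defined by all forms except $g_b$ is therefore finite over $R(c)$.
Its coordinate ring is a quotient of $R(c)$ by Nakayama's lemma, and its
generic fiber is nonempty. So it is a section, on which $g_b$ does not vanish.
By Cramer's rule, the value of $x_{a,j(b)}/g_b$ on this section is
$\vartheta^{-1}\partial\vartheta/\partial c_{ba}$, which must lie in $R(c)$.

It follows that $\vartheta R(c)$ is stable under all the derivations
$\partial/\partial c_{ba}$. Now $\vartheta$ is multilinear, and its nonzero
coefficients are the nonzero minors of weight $\bi$, up to sign. These are
iterated derivatives of $\vartheta$. Thus $I_\bi R(c)=\vartheta R(c)$ is
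generated by one minor, and by faithful flatness so is $I_\bi$.

Conversely, suppose that all $I_\bi$ are principal. We must show that the image
of $R[X]_u$ in $\Sym^{|u|}(F^d)$ is free for each $u\in\N^n$. We may assume
that the $A_j$ are generic bases. Given a monomial, let $k_j$ be the largest
row index it uses in column $j$, with $k_j=1$ if there is none. Call the
monomial {\em standard} if $\sum_j(k_j-1)\leq d-1$. Up to reversing the rows,
these are the standard monomials of Conca's generic initial ideal \cite{Conca}.
To count them, list the numbers $a-1$ for the factors $x_{aj}$ in increasing
order within each column, and add $\sum_{l<j}(k_l-1)$ to those from column $j$.
This is a bijection from the standard monomials of degree $u$ to the weakly
increasing sequences of length $|u|$ in $\{0,\ldots,d-1\}$. So their number is
$\dim\Sym^{|u|}(F^d)$, and it suffices to show that they span the image.

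For a nonstandard monomial, choose $\bi\in\Sigma$ with $i_j\leq k_j-1$. Put
$J=\{j:i_j>0\}$ and $C_j=\{1,\ldots,i_j,k_j\}$ for $j\in J$. Then
\begin{equation}\label{eq:straighten}
\sum_{(a_j)\in\prod C_j}\pm\det\bigl(\ell_{bj}:j\in J,\ b\in C_j\setminus\{a_j\}\bigr)
\prod_{j\in J}\ell_{a_jj}\ =\ 0\quad\text{in }\Sym(F^d).
\end{equation}
Indeed, the value of the left side at a linear functional $\xi\neq0$ is the
wedge product of the contractions of $\bigwedge_{b\in C_j}\ell_{bj}$ with
$\xi$, and this lies in $\wedge^d\ker\xi=0$. All determinants in
(\ref{eq:straighten}) generate $I_\bi$. So (\ref{eq:straighten}) rewrites our
monomial over $R$ in terms of monomials with a smaller sum of row indices.
Induction proves the first assertion.

The minors of weight $(d-1)e_1+e_j$ are the entries of $A_1^{-1}A_j$, up to
signs and a common factor. Hence the closure in $\prod\PP(\wedge^\bi)$ is
birational to $G^n/G$, as is $X_{d,n}$. Applying the first assertion to the
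local rings of these two schemes shows that the birational map between them is
regular in both directions.
\end{proof}

\begin{cor}\label{cor:more}
The scheme $X_{d,n}\times G$ is an open subscheme of $X_{d,n+1}$.
\end{cor}

\begin{proof}
Recording $A_1,\ldots,A_n$ and the matrix $A_n^{-1}A_{n+1}$ gives a birational
morphism $X_{d,n+1}\to X_{d,n}\times\PP^{d^2-1}$. Over a local ring of
$X_{d,n}\times G$ we may take $L_{n+1}=L_n$, which produces no new modules
$I_\bi$. So the inverse is regular there.
\end{proof}

We now set up the method by which singularity types will be recognized. Let
$R'\subset R$ be a local subring with maximal ideal $\mx\cap R'$. To
{\em adjoin} elements $\xi_i\in R$ means to replace $R'$ by the localization of
$R'[\xi]$ at $\mx\cap R'[\xi]$. An {\em $R'$-lattice} is the $R'$-span of an
$F$-basis. An element of $R'$ that is a unit in $R$ is a unit in $R'$. Applied
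to minors, this yields the following principle.
\begin{quote}
$(*)$ \ A map of finite free $R'$-modules that becomes surjective over $R$ is
split surjective. An inclusion of $R'$-lattices with the same $R$-span is an
equality.
\end{quote}

\begin{lem}\label{lem:count}
Let $R$ be a local ring of an integral scheme that is flat and of finite type
over $\kk$. Suppose that $[A]$ extends to $R$, with closed point
$p\in X_{d,n}$, and let $R_0\subset R$ be the image of $\Osh_{X_{d,n},p}$. If
$R$ is obtained from $R_0$ by adjoining $\trdeg F-(n-1)(d^2-1)$ elements, then
$R$ has the type of $(X_{d,n},p)$.
\end{lem}

\begin{proof}
The elements define a map from a polynomial ring over $\Osh_{X_{d,n},p}$ to
$R$, and $R$ is a localization of the image. Source and image are domains of
the same characteristic and the same transcendence degree over the prime field.
So the map is injective, and $R$ is a local ring of an affine space over
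$X_{d,n}$ at a point over $p$.
\end{proof}

By Theorem~\ref{thm:minors}, the minors of any fixed weight span a principal
$R_0$-module. This is the only property of $R_0$ that we shall use.

\section{Many factors}

Fix an admissible singularity, and a matroid on $\{1,\ldots,m\}$ as in
Proposition~\ref{prop:model}.

\begin{thm}\label{thm:many}
The singularity occurs on $X_{d,n}$ for all $d\geq3$ and $n\geq m+1$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:more} we may take $n=m+1$. We number the factors from $0$
to $m$. Over $R=\Osh_{D_d,q}$ consider the lattices
\[
L_0=R^d,\qquad L_j=Ra_j+tR^d\quad(1\leq j\leq m).
\]
Choose generic bases $A_0,\ldots,A_m$, and write $R$ for the enlarged ring. It
has the given type, and $\trdeg F=1+dm+d^2(m+1)$.

Let $J\subset\{1,\ldots,m\}$, and let $B\subset J$ be a maximal independent
subset. The columns of $a_B$ are part of a basis of $R^d$. The equations of
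$T_d$ lie in $tR$, so the other columns of $a_J$ lie in the span of $a_B$
modulo $t$. Hence the ideal $\mathfrak a_J$ of maximal minors of $a_J$, for
$|J|\leq d$, lies in $t^{|J|-\rk J}R$. It is the unit ideal if $J$ is
independent. With $\sigma=\{j\geq1:i_j>0\}$ we find
\[
I_\bi\ =\ \sum_{J\subset\sigma}t^{d-i_0-|J|}\,\mathfrak a_J
\ =\ t^{d-i_0-\rk\sigma}R .
\]
So $[A]$ extends to $R$. By Lemma~\ref{lem:count}, it remains to recover $R$
from $R'=R_0$ by adjoining $d^2+m+1+dm$ elements. We write $L_j'$ and $I_\bi'$
for the spans of the columns and minors over the current ring $R'$.

Adjoin the $d^2$ entries of $A_0$, and one unit entry of each $A_0^{-1}A_j$ with
$j\geq1$. Now all $A_j$ have entries in $R'$, and $L_0'=R'^d$. Row and column
operations over $R'$ bring $A_j$ into the form ${\rm diag}(1,B_j)$. The entries
of $B_j$ generate the principal ideal $I'_{(d-2)e_0+2e_j}$. Its generator $t_j$
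satisfies $t_jR=tR$. Since $\det A_j\in t^{d-1}R^*$, the matrix $B_j/t_j$ is
invertible. Therefore
\[
L_j'\ =\ R'a_j'+t_jR'^d
\]
for a vector $a_j'$ that is a unit multiple of $a_j$ modulo $\mx$.

Let $\{i,j,l\}$ be a collinear triple. Any two of $a_i',a_j',a_l'$ are part of
a basis, so the principal ideal $I'_{(d-3)e_0+e_i+e_j+e_l}$ contains $t_i$,
$t_j$ and $t_l$. Its $R$-span is $tR$, so by $(*)$ each of them generates it.
Every $j$ lies in a collinear triple with $1$. Hence, after we adjoin $t/t_1$,
we have $t_jR'=tR'$ for all $j$.

Finally adjoin the $dm$ coordinates of the vectors $a_j$ in the bases $A_j$. By
$(*)$ we get $L_j'=R'a_j+tR'^d$. For a circuit $C$ with $|C|\leq d$, put
$\bi=(d-|C|)e_0+\sum_{j\in C}e_j$. The principal ideal $I'_\bi$ contains $t$
and spans $tR$, so it equals $tR'$. It also contains the maximal minors of
$a_C$. Thus $R'$ contains the coordinate ring of $D_d$, and hence
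$\Osh_{D_d,q}$. The variables introduced with the generic basis $A_j$ are
coordinates of vectors in $R'a_j+tR'^d$ with respect to a basis of that
lattice. So they lie in $R'$ as well, and $R'=R$.
\end{proof}

\section{Four factors}

We keep the singularity and the matroid of Section~4. This section is devoted
to the following result.

\begin{thm}\label{thm:four}
There is an integer $d_0$ such that the singularity occurs on $X_{d,n}$ for all
$d\geq d_0$ and $n\geq4$.
\end{thm}

We start from $R=\Osh_{D_3,q}$, with its element $t\in\mx$ and its vectors
$a_i\in\Lambda=R^3$. The plan is to lay out the matroid in a graded module of
rank three, and then pass to a syzygy module that is determined by four
lattices.

Write $\one=(1,1,1,1)$, and write $\min y$ for the smallest coordinate of
$y\in\Z^4$. A {\em net} in an $F$-vector space is a family of lattices
$(K_y)_{y\in\Z^4}$ with
\[
K_y\subset K_{y+e_j}\qquad\text{and}\qquad K_{y+\one}=t^{-1}K_y .
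\]
Identify $K_{y+\one}$ with $K_y$ through multiplication by $t$, and let $z_j$
act by the inclusions. A net then becomes a $\Z^4/\Z\one$-graded module over
\[
S\ =\ R[z_1,z_2,z_3,z_4]/\langle z_1z_2z_3z_4-t\rangle .
\]
Conversely, each graded $S$-module whose graded pieces are finite free
$R$-modules comes from a net, because the $z_j$ become invertible over $F$. The
free module $S[x]$ with one generator of degree $x$ is the net
$S[x]_y=t^{-\min(y-x)}R$ in $F$, and its $S$-dual is $S[-x]$. A map
$S[x]\to K$ of degree zero is a vector in $K_x$. Thus maps of free modules are
matrices over $F$, and dualizing transposes them.

Let $\tau_1,\ldots,\tau_\kappa$ be the collinear triples, and put
\[
U_i=Ra_i+t\Lambda,\qquad W_l=\sum_{i\in\tau_l}U_i .
\]
Since $\det a_{\tau_l}\in tR$, any two of the three summands already give
$W_l$. So these are lattices, and $\Lambda/U_i$ and $\Lambda/W_l$ are free over
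$R/tR$. We use them to label some points of $\Z^3$:
\begin{align*}
U_i\ \text{ labels }\ &(2i,v,0)\text{ for }0\leq v\leq2\kappa,\
\text{ and }(2i,2l,1)\text{ whenever }i\in\tau_l;\\
W_l\ \text{ labels }\ &(v,2l,2)\text{ for }0\leq v\leq2m .
\end{align*}
The points assigned to any one $U_i$ or $W_l$ form a connected subgraph of the
cubic grid. The only edges between different subgraphs go from $(2i,2l,1)$ to
$(2i,2l,2)$ with $i\in\tau_l$, and there $U_i\subset W_l$.

Put $\nu=2m+2\kappa+2$. A point $y\in\Z^4$ with $|y|\in\{\nu,\nu+1\}$ inherits
the label of $(y_1,y_2,y_3)$, if there is one. All labeled points lie in
$\N^4$. For $\nu\leq|y|\leq\nu+3$ define
\[
\widetilde K_y\ =\ \begin{cases}
\text{the label of $y$}&\text{if $y$ is labeled,}\\
t\Lambda&\text{if $y$ is unlabeled and $|y|=\nu$,}\\
\Lambda&\text{otherwise.}\end{cases}
\]
This extends by periodicity to a net in $F^3$. Let $E_0=S[0]^3$ and
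$K=\widetilde K\cap E_0$. For $\nu\leq|y|\leq\nu+3$ we have
$K_y=\widetilde K_y$ if $y\in\N^4$, and $K_y=(E_0)_y$ otherwise. So $K$ is a net.

\begin{lem}\label{lem:perfect}
The $S$-module $N=E_0/K$ has projective dimension at most $4$. We have
${\rm Ext}^i_S(N,S)=0$ for $i<4$, and each graded piece of ${\rm Ext}^4_S(N,S)$
has projective dimension at most $1$ over $R$.
\end{lem}

\begin{proof}
Let $B^e$ be the net with $B^e_y=\Lambda$ for $e\leq|y|\leq e+3$. Then
$E_0\subset B^0$. Intersect the chain
\[
B^0\supset B^1\supset\cdots\supset B^\nu\supset\widetilde K+B^{\nu+1}\supset\widetilde K
\]
with $E_0$. Each successive quotient lives in degrees $y\in\N^4$ with a single
value of $|y|$, so it is killed by all $z_j$. Its nonzero pieces have the form
$\Lambda/t\Lambda$, $\Lambda/U_i$ or $\Lambda/W_l$. Hence $N$ has a finite
filtration by shifts of $S/\langle z_1,\ldots,z_4\rangle=R/tR$. The sequence
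$z_1,\ldots,z_4$ is regular, because $z_1$ divides $t$ and
$S/z_1S=(R/tR)[z_2,z_3,z_4]$. The Koszul complex proves the three assertions
for $R/tR$, and they pass to extensions.
\end{proof}

Take homogeneous generators of $K$ and replace them by generic vectors of the
same degrees. These still generate $K$, by the graded Nakayama lemma for the
ideal $\mx S+\langle z_1,\ldots,z_4\rangle$. They define a map of free modules
$\phi\colon E_1\to E_0$ with image $K$. Write $r+3$ for the rank of $E_1$. Then
$\ker\phi$ is a net of rank $r$. In the same way, choose generic generators of
$\ker\phi$. Fix an integer $C\geq1$ such that their degrees lie in
\[
\Theta\ =\ \{\,x\in\Z^4/\Z\one\ :\ x_j-x_l\leq C\text{ for all }j,l\,\}\ =\ -\Theta .
\]
Choose two more generic vectors of $\ker\phi$ in each degree $x\in\Theta$, and
any number of further ones in degree $0$. Altogether we obtain an exact sequence
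\[
E_2\ \xrightarrow{\ \psi\ }\ E_1\ \xrightarrow{\ \phi\ }\ E_0\ \longrightarrow\ N\ \longrightarrow\ 0 .
\]
Write $r+d$ for the rank of $E_2$. Here $d$ can be any sufficiently large
integer. As before, $R$ now denotes the enlarged ring.

Let $M$ be the cokernel of $\psi^T\colon E_1^*\to E_2^*$. The additional
generators are redundant, so a change of basis in $E_2$ makes their images
zero. Hence
\begin{equation}\label{eq:summand}
S[x]^2\text{ is a direct summand of }M\text{ for every }x\in\Theta .
\end{equation}

\begin{lem}\label{lem:syzygy}
The sequence $0\to E_0^*\to E_1^*\to E_2^*\to M\to0$ is exact, and $M$ is a net
in a vector space $V$ of dimension $d$. Let $P_y\subset V^*$ be the lattice dual
to $M_y$, and put $L_j=P_{C(\one-e_j)}$. Then:

\noindent{\rm (a)} $P_y=\sum_{j=1}^4t^{y_j}L_j$ for all $y\in\Z^4$.

\noindent{\rm (b)} For $J\subset\{1,2,3,4\}$ and $e_J=\sum_{j\in J}e_j$, the
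inclusion $P_{y+e_J}\subset P_y$ has the matrix
${\rm diag}(1,\ldots,1,t,\ldots,t)$ in suitable bases.
\end{lem}

\begin{proof}
Extend our sequence to a graded resolution $0\to E_4\to E_3\to\cdots\to E_0$ of
$N$, with $E_3$ free and $E_4$ projective. By Lemma~\ref{lem:perfect}, the dual
complex is exact except at $E_4^*$, and the image of $E_3^*\to E_4^*$ is
$R$-free in each degree. So the complex
$0\to E_0^*\to\cdots\to E_3^*\to{\rm image}\to0$ is split exact over $R$ in
each degree. Therefore $M_y$ is free of rank $d$, and $M\otimes_Rk$ is a
submodule of $E_3^*\otimes_Rk$.

(a) If $y_j=0$ and the other coordinates of $y$ are at least $C$, then
$S[x]_y=t^{x_j}R$ for all $x\in\Theta$. So $(E_2^*)_y$ and $M_y$ do not depend
on such $y$, and $P_y=L_j$. For arbitrary $y$, put $y^j=y+c(\one-e_j)$ with $c$
large. Then $P_{y^j}=t^{y_j}L_j$. By duality and Nakayama's lemma, we must show
that $M_y\otimes k\to\bigoplus_jM_{y^j}\otimes k$ is injective. This holds for
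$S[x]$ in place of $M$, since $S[x]_y=S[x]_{y^j}$ when $j$ minimizes $y_j-x_j$.
So it holds for $E_3^*$, and hence for $M$.

(b) Consider the periodic complex
\[
\cdots\to M_y\otimes k\to M_{y+e_J}\otimes k\to M_{y+\one}\otimes k\to\cdots .
\]
For $S[x]$ in place of $M$, its maps are alternately $1$ and $0$. The
resolution of $M$ by $E_0^*,E_1^*,E_2^*$ stays exact modulo $\mx$, so the
complex for $M$ is exact too. Let $\alpha$ and $\beta$ be the matrices of the
two inclusions $M_y\subset M_{y+e_J}\subset M_{y+\one}$. Then $\beta\alpha=t$,
and their ranks modulo $\mx$ add up to $d$. Choose bases with
$\alpha={\rm diag}({\rm Id},\alpha')$ and $\alpha'\equiv0$ modulo $\mx$. Then
$\beta={\rm diag}(t\,{\rm Id},\beta')$, and $\beta'$ is invertible by the rank
count. So $\alpha'=t\beta'^{-1}$, and (b) follows by duality.
\end{proof}

Identify $V^*$ with $F^d$ so that $P_0=R^d$. By part (b), there are integers
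$\delta(y)$ with $\wedge^dP_y=t^{\delta(y)}R$. The affine function
\[
\lambda_y(\bi)\ =\ \delta(y)-y\cdot\bi
\]
on $\Sigma$ depends only on $y$ modulo $\one$. Let $V_{y,j}$ be the image of
$t^{y_j}L_j$ in $P_y\otimes k$. Lemma~\ref{lem:syzygy} gives
\begin{equation}\label{eq:step}
\lambda_{y+e_J}(\bi)-\lambda_y(\bi)\ =\ \sum_{j\notin J}i_j\ -\ \dim\sum_{j\notin J}V_{y,j}.
\end{equation}
Let $Q_y$ be the set of all $\bi\in\Sigma$ such that $P_y\otimes k$ has a basis
consisting of $i_j$ vectors from each $V_{y,j}$. We always have
$I_\bi\subset t^{\lambda_y(\bi)}R$, with equality exactly when $\bi\in Q_y$.

\begin{lem}\label{lem:principal}
Each $\bi\in\Sigma$ lies in $Q_y$ for some $y\in\Theta$. Hence
$I_\bi=t^{h(\bi)}R$, where $h=\max_y\lambda_y$, and $Q_y$ is the set on which
$h=\lambda_y$.
\end{lem}

\begin{proof}
Since $I_\bi\neq0$, Krull's intersection theorem shows that the integers
$\lambda_y(\bi)$ are bounded above. Choose $y$ attaining the maximum.
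Lemma~\ref{lem:syzygy}(a) gives $t^CL_j\subset L_l$ for all $j,l$. So lowering
a coordinate $y_j>C+\min y$ to $C+\min y$ does not change $P_y$, and it does
not decrease $\lambda_y(\bi)$. We may thus take $y\in\Theta$. By maximality,
(\ref{eq:step}) is nonpositive for every $J$. By Rado's theorem on independent
transversals \cite{Rado}, these inequalities are equivalent to $\bi\in Q_y$.
\end{proof}

This is the usual duality argument for weighted matroid intersection; compare
\cite{Frank}. The next lemma is the reason for the summands
(\ref{eq:summand}). Let $\Delta=\{e_1,\ldots,e_4\}$ and $2\Delta=\Delta+\Delta$.
A function with values in an abelian group $\Gamma$ is {\em affine} if it has
the form $\bi\mapsto\gamma_0+\sum i_j\gamma_j$. An affine function on $\Sigma$
is determined by its values on any translate of $\Delta$ in $\Sigma$.

\begin{lem}\label{lem:rigid}
Suppose that $H\colon\Sigma\to\Gamma$ is affine on every subset
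$\bfm+2\Delta\subset\Sigma$ on which $h$ is affine. Then $H-h\gamma$ is affine
for some $\gamma\in\Gamma$. Moreover, there is an $\bfm\in\N^4$ with
\begin{equation}\label{eq:defect}
h(\bfm+2e_1)+h(\bfm+2e_2)-2h(\bfm+e_1+e_2)\ =\ 1 .
\end{equation}
\end{lem}

\begin{proof}
Let $y\in\Theta$. The summand $S[y]^2$ of $M$ gives compatible decompositions
$P_y\otimes k=P'\oplus k^2$ and $V_{y,j}=V_j'\oplus k^2$. Hence
$Q_y=Q'+2\Delta$, where $Q'$ is defined from the $V_j'\subset P'$ in the same
way as $Q_y$. By basis exchange, any two points of $Q'$ are joined by steps
$\bfm\to\bfm+e_a-e_b$ inside $Q'$. The translates of $2\Delta$ at the two ends
of such a step both contain $\bfm+e_a+\Delta$. As $h$ is affine on $Q_y$, it
follows that $H$ agrees on $Q_y$ with a unique affine function $H_y$.

Suppose that $y+e_j\in\Theta$ as well. By (\ref{eq:step}) we have
$\lambda_{y+e_j}-\lambda_y=c-i_j$, where $c=d-\dim\sum_{l\neq j}V_{y,l}$ is the
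minimum of $i_j$ on $Q_y$. Thus $Q_y\cap Q_{y+e_j}$ is the set where $i_j$ is
minimal on $Q_y$. It is also the set where $i_j$ is maximal on $Q_{y+e_j}$. As
$\Delta$ is a Minkowski summand of $Q_y$, this set contains a translate of
$\Delta\setminus\{e_j\}$. The function $H_{y+e_j}-H_y$ vanishes there, so
\[
H_{y+e_j}-H_y\ =\ (\lambda_{y+e_j}-\lambda_y)\,\gamma_{y,j}
\qquad\text{for some }\gamma_{y,j}\in\Gamma .
\]

The hyperplanes $x_j-x_l\in\Z$ cut the convex polytope $\{x_j-x_l\leq C\}$ in
$\mathbb R^4/\mathbb R\one$ into tetrahedra, the alcoves of type
$\widetilde A_3$, with vertex set $\Theta$. The vertices of an alcove form a
cycle whose steps are $e_1,\ldots,e_4$ in some order. Summing the last
equation around the cycle gives $\sum_j(c_j-i_j)\gamma_j=0$ on $\Sigma$, where
$\gamma_j$ belongs to the step $e_j$ and the $c_j$ are integers. So the four
$\gamma_j$ are equal. Two alcoves with a common facet share two steps, and any
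two alcoves in the polytope are connected through facets. Hence all steps have
the same element $\gamma$, and $H_y-\lambda_y\gamma$ is independent of
$y\in\Theta$. The sets $Q_y$ cover $\Sigma$, so $H-h\gamma$ is affine.

For the last assertion write $Q_0=Q''+\Delta$ and $Q_{e_1}=Q'''+\Delta$. Choose
$\bfn\in Q''$ with minimal first coordinate. Then $\bfn+e_2\in Q_0\cap Q_{e_1}$.
This point maximizes $i_1$ on $Q_{e_1}$, so it equals $\bfn'+e_1$ with
$\bfn'\in Q'''$. Put $\bfm=\bfn-e_1=\bfn'-e_2$. At $\bfm+2e_1$ and
$\bfm+e_1+e_2$ we have $h=\lambda_0$, while at $\bfm+2e_2$ we have
$h=\lambda_{e_1}=\lambda_0+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
By Corollary~\ref{cor:more} we may take $n=4$. Choose generic bases
$A_1,\ldots,A_4$ of $L_1,\ldots,L_4$. The resulting ring $R$ still has the
given singularity type. By Lemma~\ref{lem:principal}, the point $[A]$ extends
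to $R$. Counting $t$, the $a_i$, and the variables introduced with $\phi$,
$\psi$ and the $A_j$, we get
\[
\trdeg F\ =\ 1+3m+3(r+3)+r(r+d)+4d^2 .
\]
By Lemma~\ref{lem:count}, it suffices to recover $R$ from $R'=R_0$ by adjoining
\begin{equation}\label{eq:budget}
\trdeg F-3(d^2-1)\ =\ 4\ +\ (r+d)d\ +\ (r+3)r\ +\ 9\ +\ 3m
\end{equation}
elements. Primes denote objects over the current ring $R'$.

\smallskip\noindent{\em Step 1: the element $t$ and the net $M$.}
Let $p_\bi$ be the minor formed by the first $i_j$ columns of each $A_j$. Then
$p_\bi\in t^{h(\bi)}R^*$, and every minor of weight $\bi$ lies in $p_\bi R_0$.
Given $\bfm\in\N^4$ with $|\bfm|=d-2$, write $[v,w]$ for the determinant formed
by $v$, $w$ and the first $m_j$ columns of each $A_j$. Let $b,c\neq a$. Let
$v,v'$ be the next two columns of $A_a$. Let $w,w'$ be the next columns of
$A_b$ and $A_c$, or the next two columns of $A_b$ if $b=c$. The Pl\"ucker
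relation $[v,v'][w,w']=[v,w][v',w']-[v,w'][v',w]$ shows that
\begin{equation}\label{eq:rhombus}
\frac{p_{\bfm+2e_a}\;p_{\bfm+e_b+e_c}}{p_{\bfm+e_a+e_b}\;p_{\bfm+e_a+e_c}}\ \in\ R_0 .
\end{equation}
These are the rhombus inequalities for hives \cite{KnT}, in multiplicative form.

Let $H(\bi)$ be the class of $p_\bi$ in $\Gamma=F^*/R_0^*$. If $h$ is affine on
$\bfm+2\Delta$, then the ratios (\ref{eq:rhombus}) are units in $R$, hence in
$R_0$. Taking $a=1$, we see that $H$ is affine on $\bfm+2\Delta$. So
Lemma~\ref{lem:rigid} yields $s,c_0,c_2,c_3,c_4\in F^*$ with
\[
p_\bi\ \in\ c_0\,c_2^{i_2}c_3^{i_3}c_4^{i_4}\,s^{h(\bi)}\,R_0^*
\qquad\text{for all }\bi\in\Sigma .
\]
For the $\bfm$ in (\ref{eq:defect}) and $(a,b,c)=(1,2,2)$, the ratio
(\ref{eq:rhombus}) lies both in $sR_0^*$ and in $tR^*$. Hence $s\in R_0$ and
$t/s\in R^*$. It follows that $c_0c_2^{i_2}c_3^{i_3}c_4^{i_4}\in R^*$ for all
$\bi$, so $c_2,c_3,c_4\in R^*$.

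Adjoin the four elements $t/s,c_2,c_3,c_4$. Now $t\in R'$ and
$I'_\bi=c_0t^{h(\bi)}R'$. For each $y$, the maximal minors of
$(t^{y_1}A_1|\cdots|t^{y_4}A_4)$ are therefore $R'$-multiples of one of them.
By Cramer's rule, $P_y'=\sum_jt^{y_j}L_j'$ is an $R'$-lattice. It spans $P_y$
by Lemma~\ref{lem:syzygy}(a). The dual lattices form a net $M'$ over $R'$ that
spans $M$.

\smallskip\noindent{\em Step 2: the matrices $\psi$ and $\phi$.}
Since $t\in R'$, the free nets $E_i$ and $E_i^*$ are defined over $R'$. Each of
the $r+d$ generators of $E_2^*$ maps to a vector in some $M_y$. Adjoin its $d$
coordinates in a basis of $M_y'$. Then $E_2^*\to M'$ is defined over $R'$, and
it is split surjective in every degree by $(*)$. Its kernel is a net $Z'$ of
rank $r$ over $R'$ that spans the image of $\psi^T$.

Each of the $r+3$ generators of $E_1^*$ maps into the $R$-span of some $Z_y'$.
Adjoin its $r$ coordinates in a basis of $Z_y'$. Then $E_1^*\to Z'$ is defined
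over $R'$ and split surjective in every degree. Its kernel is a net of rank $3$
that spans the image of $\phi^T$, by the exactness in Lemma~\ref{lem:syzygy}.
Adjoin likewise the $9$ coordinates of the images of the generators of $E_0^*$.

Now $\psi^T$ and $\phi^T$, and hence $\psi$ and $\phi$, are maps of free nets
over $R'$. In each degree $\psi$ has rank $r$, both over $F$ and modulo $\mx$.
So its cokernel over $R'$ is free of rank $3$, and $\phi$ embeds this cokernel
in $E_0$. Thus the image of $\phi$ over $R'$ is a net $K'$ that spans $K$.

\smallskip\noindent{\em Step 3: the vectors $a_i$.}
Put $\Lambda'=R'^3$, and consider degrees with $\nu\leq|y|\leq\nu+3$. We apply
$(*)$ repeatedly. First, $K_y'=t^{-\min y}\Lambda'$ whenever $K_y=(E_0)_y$. This
covers all $y\notin\N^4$. Next, $K_y=\Lambda$ on the set of $y\in\N^4$ with
$|y|\in\{\nu+2,\nu+3\}$. This set is connected by steps $\pm e_j$ and contains
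a point with $\min y=0$. So $K_y'=\Lambda'$ on all of it. Each remaining
$y\in\N^4$ satisfies $y\leq y''\leq y+\one$ for some $y''$ in this set, whence
$t\Lambda'\subset K_y'\subset\Lambda'$. If $y$ is unlabeled, it follows that
$K_y'$ is $t\Lambda'$ or $\Lambda'$ according as $K_y$ is $t\Lambda$ or
$\Lambda$.

A labeled point of $\Z^3$ gives two degrees $y$ and $y+e_4$, and an edge of the
cubic grid gives a step $e_1$, $e_2$ or $e_3$ between such degrees. By
connectedness and $(*)$, the net $K'$ has a constant value $U_i'$ on the degrees
assigned to $U_i$, and a constant value $W_l'$ on those assigned to $W_l$.
Moreover, $U_i'\subset W_l'$ for $i\in\tau_l$.

Adjoin the $3m$ coordinates of the vectors $a_i$ in bases of the $U_i'$. This
exhausts the number (\ref{eq:budget}). By $(*)$ we have
$U_i'=R'a_i+t\Lambda'$, and $W_l'=R'a_i+R'a_j+t\Lambda'$ for any distinct
$i,j\in\tau_l$. The third vector of the triple lies in $W_l'$, so
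$\det a_{\tau_l}\in tR'$. Therefore $R'$ contains $\Osh_{D_3,q}$, and $K'$ is
the $R'$-span of the original net $K$ over $\Osh_{D_3,q}$.

\smallskip\noindent{\em Step 4: the generic choices.}
It remains to see that $R'$ contains the three sets of variables that were
added to $\Osh_{D_3,q}$. The first are the coordinates of the columns of $\phi$
in bases of the original lattices $K_y$. These are also bases of the $K_y'$, so
the coordinates lie in $R'$. The second are the coordinates of the columns of
$\psi$ in bases of the direct summands $(\ker\phi)_y\subset(E_1)_y$. These
summands, with their bases, are defined over the ring obtained from the first
set, hence over $R'$. Since $\psi$ is defined over $R'$, the coordinates lie in
$R'$. The third are the coordinates of the columns of $A_j$ in a basis of
$L_j=P_y$, where $y=C(\one-e_j)$. The dual basis lies in the image of
$(E_2^*)_y$ over the ring obtained from the first two sets, hence in $M_y'$.
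The columns of $A_j$ lie in $P_y'$, so these coordinates lie in $R'$ too. We
conclude that $R'=R$.
\end{proof}

\begin{remark}
The net $K$ borrows an idea from Schmiermann \cite{Sch}, who realized incidence
schemes on torus-fixed loci of Quot schemes. Passing from a module supported at
the origin to a syzygy module is the classical device of Horrocks \cite{Hor}.
Sums of rescaled lattices appear in the work of Faltings \cite{Fal} and of Keel
and Tevelev \cite{KT}. The number four enters in Lemma~\ref{lem:syzygy}. With
three variables the resolution would end at $E_3$, and $M\otimes k$ would no
longer embed in $E_3^*\otimes k$.
\end{remark}

\section{Lafforgue's space and the small cases}

We recall the construction in \cite{Laf1,Laf2}. The regular subdivisions of the
simplex ${\rm conv}(\Sigma)$ into integral polymatroid base polytopes index the
cones of a fan. Let $\mathcal A$ be its normal toric variety. The torus of
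$\mathcal A$ is the quotient of $\mathbb T=\mathbb G_m^\Sigma$ by the affine
functions. Form the bundle
\[
\Bigl(\mathcal A\times\prod_{\bi\in\Sigma}(\wedge^\bi\setminus0)\Bigr)\Big/\,\mathbb T
\ \longrightarrow\ \prod_{\bi\in\Sigma}\PP(\wedge^\bi)
\]
with fiber $\mathcal A$. The point $1\in\mathcal A$ and the minors embed
$G^n/G$ in this bundle, and we write $\overline\Omega_{d,n}$ for the closure.
Lafforgue proves that $\overline\Omega_{d,n}$ is projective, and that for
$n\leq3$ it is smooth over the stack $[\mathcal A/\mathbb T]$. This case is not
affected by the erratum to \cite{Laf1}. By Theorem~\ref{thm:minors}, there is a
birational morphism $\overline\Omega_{d,n}\to X_{d,n}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorems \ref{thm:many} and \ref{thm:four} cover all pairs with $d\geq3$ and
$n\geq4$, except those with $d<d_0$ and $n\leq m$. This proves (b). For (c) we
may work over a field, using points of characteristic zero when $\kk=\Z$.

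Let $n\leq3$. Every subdivision in Lafforgue's fan is then refined by the
subdivision into unit simplices, so $\mathcal A$ is affine. The map
$\overline\Omega_{d,n}\to X_{d,n}$ is affine and proper, hence finite. Being
birational, it is an isomorphism over the normal locus. Normal toric varieties
are Cohen-Macaulay, so every normal point of $X_{d,n}$ is Cohen-Macaulay. This
excludes the vertex of the cone over the Segre product of a smooth plane cubic
with $\PP^1$, which is normal but not Cohen-Macaulay.

The scheme $X_{1,n}$ is a point, so let $d=2$, and extend scalars to an
algebraically closed field. By \cite[\S4]{CS}, a point of $X_{2,n}$ is a tree
of $c$ projective lines, labeled by the blocks of a partition of
$\{1,\ldots,n\}$. It is determined by isomorphisms between the factors in each
block, and by the positions of the intersection points on each line. The
isomorphisms depend on $3(n-c)$ parameters and the positions on at most $2c-2$.
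So the trees with $c$ lines have codimension at least $c-1$. Those with
$c\leq2$ lie, after permuting the factors, in the smooth open set
$X_{2,2}\times G^{n-2}=\PP^3\times G^{n-2}$ from Corollary~\ref{cor:more}. Hence
$X_{2,n}$ is regular in codimension one, and the node $xy=0$ does not occur
on it.
\end{proof}

We do not determine the full list of singularities for $d=2$ or for $n=3$.
Outside these cases, passing to Lafforgue's space removes none of the types.

\begin{cor}
Every admissible singularity occurs on $\overline\Omega_{d,n}$ for all but
finitely many pairs $(d,n)$ with $d\geq3$ and $n\geq4$.
\end{cor}

\begin{proof}
In Sections 4 and 5 we found rings $R$ with $I_\bi=t^{h(\bi)}R$ for an integer
valued function $h$ and an element $t\in\mx$. Adding factors as in
Corollary~\ref{cor:more} preserves this property. The corresponding $F$-point
of $\overline\Omega_{d,n}$ is represented by the value at $t$ of a
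one-parameter subgroup of the torus of $\mathcal A$, together with tensors that
are defined over $R$ and nonzero modulo $\mx$. By properness, this point
extends to a valuation ring dominating $R$. So the one-parameter subgroup
extends to a map $\A^1\to\mathcal A$, and the point extends to $R$ itself. The
local ring of $\overline\Omega_{d,n}$ at the image of the closed point lies
between $R_0$ and $R\cap{\rm Frac}(R_0)$. These two rings are equal, because
$R$ is faithfully flat over $R_0=\Osh_{X_{d,n},p}$.
\end{proof}

We close with an arithmetic consequence. The limit of a translate of the
diagonal over a valuation ring is the special fiber of a Deligne scheme
\cite[\S6]{CS}. It turns out that the possible special fibers depend on the
characteristic of the valued field, already for four vertices of the building.

\begin{cor}
Fix a prime $\ell$. For all but finitely many pairs with $d\geq3$ and $n\geq4$,
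some ideal in $H_{d,n}(\overline{\mathbb F}_\ell)$ is a limit of translates of
$I_2(X)$ from characteristic zero, but not a limit of translates of $I_2(X)$ in
characteristic $\ell$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} over $\Z$ to the point $\langle\sqrt\ell\rangle$
of $\Spec\Z[\sqrt\ell]$. We obtain a point $p$ of the fiber
$X_{d,n}\otimes\mathbb F_\ell$ such that every component of the fiber through
$p$ is generically nonreduced. By Corollary~\ref{cor:more}, the orbit
$G^n/G\cong G^{n-1}$ is open in $X_{d,n}$ and smooth over $\Z$. So the closure
of the orbit in characteristic $\ell$ is a generically reduced component of the
fiber, and it does not contain $p$. Any closed point of the fiber outside this
component gives the desired ideal.
\end{proof}

\end{document}
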